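\documentclass[onecolumn,conference]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{proposition}{\bf Proposition}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{definition}{\bf Definition}
\newenvironment{pf}{\par\noindent\emph{Proof.} }{\hfill$\blacksquare$\par\medskip}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mb}[1]{\mathbf{#1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Optimal Repair of a Given MDS Code is Undecidable and Hard to Approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $(n,k)$ maximum distance separable (MDS) code that stores one unit on each disk can always rebuild a failed disk by downloading $k$ units, and never by downloading fewer than $\frac{n-1}{n-k}$. Codes that meet this cut-set bound can be designed for every $(n,k)$. The companion problem, raised by Cadambe, Jafar, Huang and Li, is to find the best repair strategy when the code is \emph{given}. It has been solved only for particular codes. We show that it has no general solution. First, over every finite field, and already for $(6,4)$ codes, it is undecidable whether a given code meets the cut-set bound with some finite symbol extension. It is also undecidable whether the code approaches the bound asymptotically, and some codes approach it without ever meeting it. Among all parameters with $k\ge3$ and $n-k\ge2$, the only exception is $(5,3)$, for which we give a decision procedure. Second, without symbol extension and for any fixed number of parities $n-k\ge2$, it is NP-hard under randomized reductions to distinguish a code whose repair is optimal in both bandwidth and disk access from a code for which every repair downloads at least $(1-\epsilon)k$ units. In the worst case, therefore, downloading the whole file has the best approximation ratio that one can expect in polynomial time. Both results cover nonlinear repair, which we reduce to subspace interference alignment by means of the polynomial Freiman--Ruzsa theorem.
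\end{abstract}

\section{Introduction}
Consider a storage system in which $k$ units of data are spread over $n$ disks (nodes) of one unit each by an MDS code, and let $r=n-k$. When a node fails, its replacement downloads data from the $n-1$ survivors and rebuilds the lost contents. The total download is the \emph{repair bandwidth}. Reading $k$ whole nodes always works, and the cut-set bound of \cite{DGWWR} shows that no strategy uses less than
\[
\gamma^*=\frac{n-1}{r}
\]
units. For a code of high rate these two amounts differ by a factor close to $r$. The work on realizing this gain falls into two groups.

\begin{enumerate}
\item \emph{Designed codes:} The bound was first approached for all $(n,k)$ by asymptotic interference alignment \cite{CJMRS}. Finite codes that meet it for the systematic nodes were found in \cite{CJHL,TWB}. Reference \cite{CJHL} ends with three open problems: the repair of parity nodes, repair from fewer than $n-1$ helpers, and the search for repair strategies of existing codes. The first two have since been solved; see \cite{YB}. At high rates, such codes necessarily store a very large number of symbols in each node \cite{AG}.

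\item \emph{Existing codes:} Here the code has already been chosen, and only the repair strategy is free. Good strategies are known for EVENODD and RDP \cite{WDB,XXLC} and for several Reed--Solomon codes \cite{SPDC,GW}. Nonlinear strategies can beat linear ones \cite{CT}. For other codes one resorts to computer search \cite{KBPPH,SPDC}. General lower bounds are available \cite{ZLH}, but they depend only on the parameters of the code.
\end{enumerate}

This paper concerns the third problem of \cite{CJHL}. One would like a procedure that takes the generator matrix of a code and finds an optimal repair strategy, or at least a good one. We prove that no algorithm can tell whether the cut-set bound is attainable. We also prove that, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no efficient algorithm can guarantee to save even one percent of the trivial download, even if it is promised that the cut-set bound is attainable.

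\subsection{Connections to Interference Alignment and Network Coding}
In the analogy developed in \cite{CJMRS,CJHL}, coding matrices play the role of channel matrices and repair matrices play the role of beamformers. The finite constructions of \cite{CJHL} exploit the freedom to choose the channel. With a given code this freedom is gone. What remains is \emph{symbol extension}: a disk holds many codewords (stripes), and $m$ of them may be repaired jointly. It is natural to ask whether some finite $m$ suffices, how large it must be, and whether asymptotic schemes can be unavoidable. We answer all three questions.

The closest earlier results concern other models. Maximizing the degrees of freedom of a given MIMO interference channel by linear beamforming is NP-hard \cite{RSL}. For general networks, the coding capacity need not be attained \cite{DFZ}, and solvability is undecidable \cite{Li}. K\"uhne and Yashfe proved that exact and approximate multilinear representability of matroids are undecidable \cite{KY1,KY2}, and our use of word problems for finite and sofic groups follows theirs. In those reductions the network or the matroid is the input. In ours the network is a fixed storage system with as few as six nodes, and the input must be an MDS code.

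\section{Summary of Contributions}
Let $p$ be a prime and $\F=\F_p$. A code is specified by its coding matrices over $\F$, and each node stores $L$ symbols. Let $\gamma_m$ be the least bandwidth, in units, with which node $1$ can be repaired using symbol extension $m$. Arbitrary nonlinear strategies are allowed. Let $\gamma_\infty=\inf_m\gamma_m$. Precise definitions are in Section \ref{sec:model}. Our contributions are the following.

\begin{enumerate}
\item \emph{Undecidability:} In Section \ref{sec:undec} we determine, for $k\ge3$, exactly when optimal repair is decidable.

\begin{theorem}\label{thm:undec}
Fix $p$, $k\ge3$ and $r\ge2$. If $(n,k)\ne(5,3)$, the following hold for linear $(n,k)$ MDS codes over $\F_p$.
\begin{itemize}
\item[(a)] No algorithm decides whether $\gamma_m=\gamma^*$ for some $m$. The least such $m$, when it exists, is not bounded by any computable function of $L$.
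\item[(b)] No algorithm decides whether $\gamma_\infty=\gamma^*$.
\item[(c)] There is a code with $\gamma_\infty=\gamma^*$ and $\gamma_m>\gamma^*$ for every $m$.
\end{itemize}
If $(n,k)=(5,3)$, the properties in (a) and (b) are equivalent and decidable.
\end{theorem}

\item \emph{Optimal inapproximability:} When $m=1$ the problem is finite. In Section \ref{sec:hard} we show that it is as hard to approximate as it could be.

\begin{theorem}\label{thm:hard}
Fix $p$, $r\ge2$ and $\epsilon>0$. Given a linear $(k+r,k)$ MDS code over $\F_p$, with $k$ and $L$ part of the input, it is NP-hard under randomized polynomial-time reductions to distinguish the following cases.
\begin{itemize}
\item[(i)] Node $1$ can be repaired by reading and sending exactly $L/r$ stored symbols from each surviving node. In particular $\gamma_1=\gamma^*$.
\item[(ii)] $\gamma_1\ge(1-\epsilon)k$.
\end{itemize}
\end{theorem}

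The trivial strategy is always within a factor $r$ of the optimum. Since $k\to\infty$ in our reduction, no constant factor smaller than $r$ is achievable in polynomial time unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

\item \emph{Reduction of nonlinear repair to linear repair:} Lemmas \ref{lem:near} and \ref{lem:long} hold for every linear MDS code with $k\ge3$ and $r\ge2$, and may be of independent use. A strategy within $\epsilon$ of the cut-set bound can be replaced by a linear one within $O(\epsilon)$ of it. For fixed $p$ and $r$, any strategy can be replaced by a linear one at an extra cost of $o(k)$ units.
\end{enumerate}

\subsection{Scope of the Results}
These are worst-case results, and they do not preclude good strategies for particular families of codes. Theorem \ref{thm:undec} does not assert that $\gamma_\infty$ is impossible to approximate, and Theorem \ref{thm:hard} concerns $m=1$ only. We also do not determine the least $L$ at which a \emph{designed} code can meet or nearly meet the cut-set bound.

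\section{A Linear Algebraic Problem}\label{sec:problem}
We first study the feasibility problem that underlies Theorem \ref{thm:undec}. An instance consists of a nonempty list of $L\times L$ \emph{interfering} matrices and of $r$ \emph{desired} $L\times L$ matrices $\mb G_1,\dots,\mb G_r$. Under symbol extension $m$ we put $N=mL$, and a matrix $\mb M$ acts on $\F^N$ as $\mb M\otimes\mb I_m$. We continue to write it as $\mb M$.

\begin{definition}\label{def:align}
For $\epsilon\ge0$, an \emph{$\epsilon$-alignment of size $m$} is a subspace $S$ of row vectors in $\F^N$ such that
\begin{align}
\dim(S+S\mb H)&\le N/r+\epsilon N\quad\text{for every interfering matrix }\mb H,\label{eq:align}\\
\dim(S\mb G_1+\dots+S\mb G_r)&\ge N-\epsilon N.\label{eq:resolve}
\end{align}
\end{definition}

For $\epsilon=0$ these are the alignment and reconstruction conditions of \cite{CJHL}. In general they imply $|\dim S-N/r|\le\epsilon N$. We say that $\mb M$ \emph{almost preserves} $S$ if $\dim(S+S\mb M)\le\dim S+O(\epsilon m)$. In this section and in Section \ref{sec:undec}, constants in $O(\cdot)$ may depend on the instance but not on $\epsilon$ or $m$, so all errors vanish when $\epsilon=0$. The interfering matrices almost preserve $S$. If $\mb M$ and $\mb M'$ almost preserve $S$, then so do $\mb M+\mb M'$ and $\mb M\mb M'$, because the excess dimensions at worst add.

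The difficulty of the problem depends on whether there is one interfering matrix or two.

\subsection*{Problem 1: One Interfering Matrix}
Let $r=2$, let $\mb H$ be the only interfering matrix, and let the desired matrices be $\mb I$ and $\mb G$.

\begin{proposition}\label{prop:one}
If Problem 1 has an $\epsilon$-alignment for every $\epsilon>0$, then it has a $0$-alignment. Whether this happens is decidable.
\end{proposition}

We use the following form of the noncommutative rank theorem \cite{FR,IQS}, valid over every field. If $\mathcal Y$ is a linear space of square matrices with $\dim\mathcal Y(U)\ge\dim U$ for every subspace $U$, then $\mathcal Y\otimes\F^{t\times t}$ contains an invertible matrix for some $t$. Here $\mathcal Y(U)$ is the span of all images of $U$.

\begin{pf}
Regard $\F^L$ as an $\F[x]$-module in which $x$ acts as $\mb H$. Let $T_1,\dots,T_c$ be the modules $\F[x]/(f)$, where $f$ runs over the nonconstant monic divisors of the minimal polynomial of $\mb H$. For a module homomorphism $\phi$ into $\F^L$ or $\F^N$, put $\hat\phi(u,v)=\phi(u)+\phi(v)\mb G$. Let $\mathcal X_j=\{\hat\phi:\phi\in\Hom(T_j,\F^L)\}$. Consider the following finite linear program in unknowns $\nu_1,\dots,\nu_c\ge0$:
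\begin{equation}\label{eq:LP}
2\sum_j\nu_j\dim T_j=L,\qquad
\sum_j\nu_j\dim U_j\le\dim\sum_j\mathcal X_j(U_j)\ \text{ for all subspaces }U_j\subseteq T_j\oplus T_j .
\end{equation}

Let $S$ be an $\epsilon$-alignment. The subspace $\sum_{i=0}^{L-1}S\mb H^i$ is invariant under $\mb H$ and has dimension $N/2+O(\epsilon m)$. It is the image of an injective homomorphism $\phi:\bigoplus_jT_j^{n_j}\to\F^N$ for some integers $n_j$. By (\ref{eq:resolve}), the kernel of $\hat\phi$ has dimension $O(\epsilon m)$. Moreover $\hat\phi$ maps $\bigoplus_jU_j\otimes\F^{n_j}$ into $\big(\sum_j\mathcal X_j(U_j)\big)\otimes\F^m$. Hence $\nu_j=n_j/m$ satisfies (\ref{eq:LP}) up to $O(\epsilon)$. If $\epsilon$ can be arbitrarily small, (\ref{eq:LP}) is feasible by compactness.

Conversely, if (\ref{eq:LP}) is feasible, take a rational solution $\nu_j=n_j/m$. The maps $\hat\phi$ for $\phi\in\Hom(\bigoplus_jT_j^{n_j},\F^N)$ form the space $\mathcal Y=\bigoplus_j\mathcal X_j\otimes\F^{n_j\times m}$ of square matrices. Closing a subspace $U$ under the algebra $\bigoplus_j\mb I\otimes\F^{n_j\times n_j}$ does not change $\mathcal Y(U)$, and the closure has the form $\bigoplus_jU_j\otimes\F^{n_j}$. Thus (\ref{eq:LP}) gives $\dim\mathcal Y(U)\ge\dim U$ for all $U$. After multiplying $m$ and all $n_j$ by a suitable $t$, some $\hat\phi$ is invertible. Then $\im\phi$ is a $0$-alignment.
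\end{pf}

\subsection*{Problem 2: Two Interfering Matrices}
With a second interfering matrix, the problem can express arbitrary matrix equations. A \emph{system} $\mathcal E$ is a finite list of polynomials over $\F$ in noncommuting variables $x_1,\dots,x_g$, with $g\ge1$. An \emph{$\epsilon$-solution of size $m\ge1$} consists of matrices $\mb X_1,\dots,\mb X_g\in\F^{m\times m}$ such that $\rank f(\mb X)\le\epsilon m$ for all $f\in\mathcal E$.

\begin{proposition}\label{prop:two}
Given $r\ge2$ and a system $\mathcal E$, one can compute strictly upper triangular matrices $\mb A,\mb B,\mb D_1,\dots,\mb D_r$, with $\mb D_1=\mb 0$, that have the following property. Take $\mb A,\mb B$ as the interfering matrices and $\mb G_j=\mb I+\mb D_j$ as the desired matrices. For all $m$ and all $\epsilon\ge0$, an $\epsilon$-solution of size $m$ yields an $O(\epsilon)$-alignment of size $m$, and an $\epsilon$-alignment of size $m$ yields an $O(\epsilon)$-solution of size $m$.
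\end{proposition}

The desired matrices will force $S$ to be the row space of a matrix $[\,\mb I\ \ \mb Z\,]$. Invariance is then a quadratic condition on the blocks of $\mb Z$. The encoding in Step 1 is a matrix version of Reineke's realization of projective varieties as quiver Grassmannians \cite{Reineke}. Step 2 is an instance of the familiar reduction from many matrices to two.

\begin{pf}
Changing each variable by a matrix of rank $\rho$ changes the value of a fixed polynomial by a matrix of rank $O(\rho)$. By introducing new variables for products, we may therefore assume that every $f\in\mathcal E$ has the form $f=\sum_{i,j=0}^gc^f_{ij}x_ix_j$, where $x_0=1$.

\emph{Step 1: The coordinates.} Let $\mathcal U=\{u_{ij}:0\le i,j\le g\}\cup\{v_j:0\le j\le g\}$, and let $\Omega_0=\mathcal U\times\{1,\dots,r\}$ index a basis of row vectors. Call the elements of $P=\mathcal U\times\{1\}$ \emph{pivots}. Identify $u_{00}$ and $v_0$ with the pivots $(u_{00},1)$ and $(v_0,1)$. Identify every other $y\in\mathcal U$ with $(y,2)$, and call $(y,1)$ a \emph{spare} pivot. Define the following maps, each of which sends all basis vectors not mentioned to zero.
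\begin{itemize}
\item For $2\le j\le r$, the map $\mb D_j^0$ sends $(y,1)$ to $(y,j)$ for all $y\in\mathcal U$.
\item For each $0\le i\le g$, one map sends $u_{ij}$ to $v_j$ for all $j$.
\item One map sends $u_{i0}$ to $v_i$ for all $i$.
\item For each $f\in\mathcal E$, one map sends $u_{ij}$ to $c^f_{ij}v_1$ for all $i,j$.
\end{itemize}
List the maps of the last three kinds as $\mb A_1,\dots,\mb A_s$. Order $\Omega_0$ with the spare pivots first, then the $u_{ij}$, then the $v_j$, and then the rest. All these matrices are then strictly upper triangular.

\emph{Step 2: Two matrices.} Take $s$ copies of $\Omega_0$, called levels. Put
\[
\mb A=\mathrm{diag}(\mb A_1,\dots,\mb A_s),\qquad \mb D_j=\mathrm{diag}(\mb D_j^0,\dots,\mb D_j^0)\quad(j\ge2).
\]
Let $\mb B$ shift level $t$ to level $t+1$ and send level $s$ to zero. These matrices are strictly upper triangular. Under extension $m$, exactly $N/r$ of the $N$ columns are pivot columns.

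\emph{Step 3: From a solution to an alignment.} Given an $\epsilon$-solution, put $\mb X_0=\mb I$. Form a matrix $\mb V_0$ of $m\times m$ blocks, with block rows indexed by $P$ and block columns indexed by $\Omega_0$. Row $u_{00}$ has $\mb X_i\mb X_j$ in column $u_{ij}$. Row $v_0$ has $\mb X_j$ in column $v_j$. Each spare pivot has $\mb I$ in its own column. All other blocks are zero, so the pivot columns of $\mb V_0$ form an identity matrix. Let $S$ be the row space of $\mathrm{diag}(\mb V_0,\dots,\mb V_0)$.

This space has dimension $N/r$ and is invariant under $\mb B$. Every $\mb A_t$ annihilates all block rows of $\mb V_0$ except row $u_{00}$. It sends that row to $\mb X_i$ times row $v_0$, to row $v_0$ itself, or to a block row whose only possibly nonzero block is $f(\mb X)$. Hence $\mb A$ almost preserves $S$. For $j\ge2$, the space $S\mb D_j$ is the coordinate subspace of all columns $(y,j)$. Therefore $\sum_jS\mb G_j=S+\sum_{j\ge2}S\mb D_j=\F^N$.

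\emph{Step 4: From an alignment to a solution.} Let $S$ be an $\epsilon$-alignment, and let $\rho\le N/r$ be the dimension of its projection to the pivot columns. Then $\dim S\mb D_j=\rho$ for $j\ge2$, so (\ref{eq:resolve}) gives $\rho=N/r-O(\epsilon m)$. After removing and adding $O(\epsilon m)$ dimensions, we may assume that $S$ is the row space of a matrix $\mb V$ whose pivot columns form an identity matrix. The matrices $\mb A$ and $\mb B$ still almost preserve $S$.

Write $\equiv$ for equality up to a matrix of rank $O(\epsilon m)$, and write $(\cdot)_P$ for the pivot columns. The rank of $\mb V\mb M-(\mb V\mb M)_P\mb V$ equals $\dim(S+S\mb M)-\dim S$. Thus
\begin{equation}\label{eq:riccati}
\mb V\mb M\equiv(\mb V\mb M)_P\,\mb V\qquad\text{for }\mb M\in\{\mb A,\mb B\}.
\end{equation}
Split $\mb V$ by levels into blocks $\mb V_{t,t'}$, and interpret blocks with an index out of range as zero. For $\mb M=\mb B$, equation (\ref{eq:riccati}) reads $\mb V_{t,t'-1}\equiv\mb V_{t+1,t'}$. It follows that $\mb V_{t,t'}\equiv\mb 0$ for $t'<t$ and that $\mb V_{t,t}\equiv\mb V_{1,1}$. The $(t,t)$ block of (\ref{eq:riccati}) for $\mb M=\mb A$ then gives
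\begin{equation}\label{eq:level}
\mb V_{1,1}\mb A_t\equiv(\mb V_{1,1}\mb A_t)_P\,\mb V_{1,1},\qquad t=1,\dots,s.
\end{equation}

Let $\mb Y_{ij}$ be the $(u_{00},u_{ij})$ block of $\mb V_{1,1}$, and let $\mb X_j$ be its $(v_0,v_j)$ block. Then $\mb Y_{00}=\mb X_0=\mb I$. Row $u_{00}$ of $\mb V_{1,1}\mb A_t$ is supported on the columns $v_j$, of which only $v_0$ is a pivot. For the three kinds of maps $\mb A_t$, this row of (\ref{eq:level}) therefore gives
\[
\mb Y_{ij}\equiv\mb Y_{i0}\mb X_j,\qquad \mb Y_{i0}\equiv\mb X_i,\qquad \sum_{i,j}c^f_{ij}\mb Y_{ij}\equiv\mb 0 .
\]
Together these say that $f(\mb X)\equiv\mb 0$ for every $f\in\mathcal E$.
\end{pf}

\section{System Model - Repair of a Given $(n,k)$ MDS Code}\label{sec:model}
Node $i\le k$ stores a column vector $\mb a_i\in\F^L$. For $j=1,\dots,r$, node $k+j$ stores
\[
\mb b_j=\sum_{i=1}^k\mb C_{j,i}\mb a_i ,
\]
where the coding matrices $\mb C_{j,i}$ are $L\times L$. The code is MDS if and only if every square block submatrix of $(\mb C_{j,i})$ is invertible. Under symbol extension $m$ each node stores $N=mL$ symbols, and $\mb C_{j,i}$ acts as $\mb C_{j,i}\otimes\mb I_m$.

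In a \emph{repair strategy} for node $1$, each node $i=2,\dots,n$ sends an arbitrary function of its contents, with values in a finite set $\mathcal M_i$. These messages must determine $\mb a_1$. The bandwidth is $\frac1N\sum_i\log_p|\mathcal M_i|$ units, and $\gamma_m$ is its minimum over all strategies. Clearly $\gamma_{mm'}\le\gamma_m\le k$, and $\gamma_m$ can be computed by exhaustive search for each $m$.

A code over $\F_{p^c}$ is also a code over $\F_p$. A code with entries in $\F_p$, when used over $\F_{p^c}$, is its own $c$-fold extension. Hence Theorem \ref{thm:undec} holds over every finite field once it is proved over prime fields.

\subsection{Connections to the Problems of Section \ref{sec:problem}}
A change of basis at a node does not affect $\gamma_m$. We may thus \emph{normalize} any code so that $\mb C_{1,i}=\mb I$ for all $i$ and $\mb C_{j,2}=\mb I$ for all $j$. To a normalized code we attach the alignment problem with
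\begin{equation}\label{eq:attached}
\text{interfering matrices }\ \mb C_{j,i}\ \ (j\ge2,\ i\ge3),\qquad\text{desired matrices }\ \mb G_j=\mb C_{j,1}.
\end{equation}
There are $(r-1)(k-2)$ interfering matrices. For $k\ge3$ and $r\ge2$, this number is $1$ when $(n,k)=(5,3)$ and at least $2$ otherwise.

\begin{lemma}\label{lem:near}
Let $k\ge3$ and $r\ge2$. There is a constant $C=C(n,p)$ such that the following hold for every normalized MDS code, every $m$ and every $\epsilon\ge0$.
\begin{itemize}
\item[(a)] If (\ref{eq:attached}) has an $\epsilon$-alignment of size $m$, then a linear strategy with extension $m$ has bandwidth at most $\gamma^*+C\epsilon$.
\item[(b)] If $\gamma_m\le\gamma^*+\epsilon$, then (\ref{eq:attached}) has a $C\epsilon$-alignment of size $m$.
\end{itemize}
\end{lemma}

Part (a) is the usual interference cancellation. Since $\mb G_1=\mb I$, we can add at most $\epsilon N$ dimensions to $S$ so that $\sum_jS\mb G_j=\F^N$. Let the rows of $\mb V$ be a basis of $S$. Parity node $j$ sends $\mb V\mb b_j$, and node $i\in\{2,\dots,k\}$ sends the products of $\mb a_i$ with a basis of $\sum_jS\mb C_{j,i}$. Each message has at most $N/r+O(r\epsilon N)$ symbols. The new node computes $\mb V\mb C_{j,1}\mb a_1$ for all $j$, and these determine $\mb a_1$. Part (b) is proved in Appendix \ref{app:near}.

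\subsection{Strategies Far from the Cut-Set Bound}
For Theorem \ref{thm:hard} we must also control strategies that save very little. Let $\mb C_i$ be the $rN\times N$ matrix obtained by stacking $\mb C_{1,i},\dots,\mb C_{r,i}$. For a subspace $W\subseteq\F^{rN}$, let $\rank_W\mb C_i$ be the rank of $\mb C_i$ as a map into $\F^{rN}/W$. Call $W$ \emph{admissible} if $W\cap\im\mb C_1=\{\mb 0\}$. An admissible $W$ defines a linear strategy in which the parity nodes send everything and node $i\in\{2,\dots,k\}$ sends $\mb C_i\mb a_i$ modulo $W$.

\begin{lemma}\label{lem:long}
There is a constant $C=C(p)$ such that, for every MDS code with $k\ge3$ and every $m$, some admissible $W$ satisfies
\[
\frac1N\sum_{i=2}^k\rank_W\mb C_i\le\gamma_m+\frac{C\,rk}{\log_2k}.
\]
\end{lemma}

The proof is in Appendix \ref{app:long}.

\section{Undecidability of Optimal Repair}\label{sec:undec}
We now prove Theorem \ref{thm:undec}. For $(n,k)=(5,3)$, problem (\ref{eq:attached}) is Problem 1, so the theorem follows from Lemma \ref{lem:near} and Proposition \ref{prop:one}. From now on assume $(r-1)(k-2)\ge2$.

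\subsection{The Code}
Let $\E=\F_{p^e}$ have at least $2n$ elements. Choose distinct $\zeta_1,\dots,\zeta_k\in\E\setminus\{1\}$ such that $\zeta_2=0$ and $\zeta_3$ generates $\E$ over $\F$. Then choose distinct $\xi_1,\dots,\xi_r\in\E$ such that $\xi_1=0$, $\xi_2=1$ and $\xi_j\zeta_i\ne1$ for all $i,j$. Put
\[
\lambda_{j,i}=\frac1{1-\xi_j\zeta_i}.
\]
By Cauchy's determinant formula, every square submatrix of $(\lambda_{j,i})$ is invertible. Also $\lambda_{1,i}=\lambda_{j,2}=1$, and $\lambda_{2,3}$ generates $\E$. We identify $\E$ with an algebra of $e\times e$ matrices over $\F$.

Given a system $\mathcal E$, take the matrices of Proposition \ref{prop:two}. Put $\mb N_{j,1}=\mb D_j$. Set two of the matrices $\mb N_{j,i}$ with $j\ge2$ and $i\ge3$ equal to $\mb A$ and $\mb B$, and set all remaining $\mb N_{j,i}$ to zero. The code is
\[
\mb C_{j,i}=(\mb I+\mb N_{j,i})\otimes\lambda_{j,i}.
\]
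It is normalized. It is also MDS. Indeed, all $\mb N_{j,i}$ are strictly upper triangular. After reordering rows and columns, a square block submatrix is therefore block triangular, and each diagonal block is the corresponding submatrix of $(\lambda_{j,i})$.

\begin{lemma}\label{lem:code}
For this code, $\gamma_m=\gamma^*$ for some $m$ if and only if $\mathcal E$ has a $0$-solution. Further, $\gamma_\infty=\gamma^*$ if and only if $\mathcal E$ has an $\epsilon$-solution for every $\epsilon>0$.
\end{lemma}

\begin{pf}
An $\epsilon$-solution of size $m$ gives an $O(\epsilon)$-alignment $S$ for Problem 2. Then $S\otimes\F^e$ is invariant under every $\mb I\otimes\lambda$, and is an $O(\epsilon)$-alignment for (\ref{eq:attached}). By Lemma \ref{lem:near}(a), $\gamma_m\le\gamma^*+O(\epsilon)$.

Conversely, suppose $\gamma_m\le\gamma^*+\epsilon$, and let $S$ be the $O(\epsilon)$-alignment given by Lemma \ref{lem:near}(b). If $Q$ is a power of $|\E|$ larger than $L$, then $\mb C_{2,3}^Q=\mb I\otimes\lambda_{2,3}$. Every $\lambda\in\E$ is a polynomial in $\lambda_{2,3}$, so every $\mb I\otimes\lambda$ almost preserves $S$. Hence $\mb A\otimes\mb I_e$ and $\mb B\otimes\mb I_e$ almost preserve $S$. Also, deleting the factors $\lambda_{j,1}$ from the desired matrices changes the left side of (\ref{eq:resolve}) by only $O(\epsilon m)$. Thus $S$ is an $O(\epsilon)$-alignment of size $em$ for Problem 2. By Proposition \ref{prop:two}, $\mathcal E$ has an $O(\epsilon)$-solution.

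Taking $\epsilon=0$ gives the first claim, and letting $\epsilon\to0$ gives the second.
\end{pf}

\subsection{The Equations}
Let $\Gamma$ be a finitely presented group and $w$ a word in its generators. The system $\mathcal E(\Gamma,w)$ has a variable for each generator and for its inverse, and four further variables $y_1,y_2,z_1,z_2$. Its equations say that the paired variables are mutually inverse, that each relator equals $1$, and that
\begin{equation}\label{eq:w}
y_1(w-1)z_1+y_2(w-1)z_2=1 .
\end{equation}

Suppose that $w$ evaluates to an $m\times m$ permutation matrix with at most $\epsilon m$ fixed points. The rank of $w-1$ is $m$ minus the number of cycles, which is at least $(1-\epsilon)m/2$. Every matrix of rank at most $\rank(w-1)$ has the form $y(w-1)z$. So (\ref{eq:w}) can be satisfied up to rank $\epsilon m$.

\emph{Proof of (a).} If $w\ne1$ in some finite quotient of $\Gamma$, the regular representation of that quotient gives a $0$-solution. Conversely, a $0$-solution gives a homomorphism from $\Gamma$ to the finite group $GL_m(\F)$, and (\ref{eq:w}) shows that the image of $w$ is not $1$. Slobodskoi proved that it is undecidable, given $\Gamma$ and $w$, whether $w\ne1$ in some finite quotient \cite{Slo}; see also \cite{KY2}. Lemma \ref{lem:code} gives the first assertion. A computable bound on $m$ would make the question decidable by exhaustive search, which gives the second.

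\emph{Proof of (b).} If $w=1$ in $\Gamma$, then $w-1$ lies in the ideal generated by the group relations. By (\ref{eq:w}), $1$ is then a finite sum of two-sided multiples of the polynomials of the system. Taking ranks, we see that there is no $\epsilon$-solution for small $\epsilon$.

Now suppose that $\Gamma$ is sofic and $w\ne1$. By the definition of soficity, for each $\epsilon>0$ the generators can be sent to permutations of some finite set such that every relator moves, and $w$ fixes, at most an $\epsilon$ fraction of the points. So $\epsilon$-solutions exist for every $\epsilon>0$.

Solvable groups are sofic \cite{Pestov}, and Kharlampovich constructed a finitely presented solvable group with undecidable word problem \cite{Kha}. For that group, the code built from $\mathcal E(\Gamma,w)$ has $\gamma_\infty=\gamma^*$ if and only if $w\ne1$.

\emph{Proof of (c).} Take the Baumslag--Solitar group $\Gamma=\langle a,t\mid ta^2t^{-1}=a^3\rangle$, which is sofic \cite{Pestov}. Let $w$ be the commutator of $a$ and $tat^{-1}$. By Britton's lemma $w\ne1$, so $\gamma_\infty=\gamma^*$. In a finite quotient, $a^2$ and $a^3$ have equal orders, so $a$ has odd order and is a power of $a^2$. Then $tat^{-1}$ is a power of $a$, and $w=1$ in the quotient. Hence $\gamma_m>\gamma^*$ for every $m$. This completes the proof of Theorem \ref{thm:undec}.

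\section{Hardness of Approximate Repair}\label{sec:hard}
We prove Theorem \ref{thm:hard} by a reduction from independent set. It is a consequence of the 2-to-2 games theorem \cite{KMS1,DKKMS,KMS2} that, for every small $\delta>0$, it is NP-hard to distinguish graphs having an independent set of density at least $1-1/\sqrt2-\delta$ from graphs whose independent sets all have density at most $\delta$. We need only the gap between $1/4$ and $\delta$.

The direct reduction gives each vertex two symbols, and an independent set then yields only a partial saving. We enlarge the saving by taking a product of many copies and combining them with a monotone, noise-sensitive Boolean function. We use the tribes function of \cite{BL}, in the spirit of O'Donnell's hardness amplification \cite{OD}. A perturbation of low rank then makes the repair exactly optimal.

Assume $\epsilon<1$ and put $\eta=\epsilon/(10r)$. Choose $\ell$ with $2^{-\ell}\le\eta/2$ and $(7/8)^\ell\le\eta^3/4$. Let $T$ be the largest integer such that
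\[
1-(1-2^{-\ell})^T\le 1/r-\eta .
\]
Note that $T\le2^\ell$. Put $d=\ell T$ and $\delta=\eta/(d2^d)$. All these are constants.

\subsection{Two Partial Orders}
Let $G$ be the input graph. By taking disjoint copies, we may assume that its number of vertices is large and divisible by $r$. Let
\[
\Omega=\big(V(G)\times\{0,1\}\big)^d .
\]
For $x,y\in\Omega$ we write
\begin{itemize}
\item $x\preceq y$ if in each coordinate $c$, either $x_c=y_c$, or $x_c=(v,0)$ and $y_c=(v',1)$ for an edge $vv'$ of $G$;
\item $x\le y$ if in each coordinate $c$, either $x_c=y_c$, or $x_c=(v,0)$ and $y_c=(v,1)$ for a vertex $v$.
\end{itemize}
The first order will govern the interference and the second the desired signal.

\begin{lemma}\label{lem:yes}
Suppose $G$ has an independent set $I$ of density at least $1/4$. Then there is a set $S\subseteq\Omega$ of size $|\Omega|/r$ that is upward closed under $\preceq$, together with a subset $S_0\subseteq S$ of size at least $(1/r-3\eta)|\Omega|$ and injections $\phi_1,\dots,\phi_r:S_0\to\Omega$ with disjoint images, such that $x\le\phi_j(x)$ for all $x$ and $j$.
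\end{lemma}

\begin{pf}
Put $\beta(v,b)=1-b$ for $v\in I$ and $\beta(v,b)=b$ for $v\notin I$. Split the $d$ coordinates into $T$ blocks of length $\ell$. Let $S_1$ consist of those $x$ for which, in some block, $\beta(x_c)=1$ for every coordinate $c$. Since $I$ is independent, $\beta(v,0)\le\beta(v',1)$ for every edge $vv'$. Hence $S_1$ is upward closed under $\preceq$. For uniform $x$ the bits $\beta(x_c)$ are independent and uniform, so the density of $S_1$ lies between $1/r-3\eta/2$ and $1/r-\eta$.

Partition $\Omega$ into \emph{faces}. The face of $x$ is obtained by fixing all its vertices, fixing the bits attached to vertices outside $I$, and letting the other bits vary. A face is a Boolean cube under $\le$, and $S_1$ is downward closed within it. Let $\sigma$ be the density of $S_1$ in the face of a uniform $x$. Then
\[
1-\sigma=\prod_{t=1}^T(1-\theta_t),
\]
where the $\theta_t$ are independent. Each $\theta_t$ is a product of $\ell$ independent factors. A factor equals $1/2$ if its vertex lies in $I$, and is a uniform bit otherwise, so its second moment is at most $7/16$. The variance of a product of independent $[0,1]$-valued variables is at most the sum of their variances. Thus
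\[
\mathrm{Var}(\sigma)\le T(7/16)^\ell\le(7/8)^\ell\le\eta^3/4 .
\]
By Chebyshev's inequality, $1/r-2\eta\le\sigma\le1/r$ with probability at least $1-\eta$. Call such faces good, and let $S_0$ be the part of $S_1$ lying in good faces. Then $|S_0|\ge(1/r-3\eta)|\Omega|$.

Fix a good face. Let $R$ be a subset of $S_1$ in this face, and let $R^\uparrow$ be its upward closure within the face. By Harris's inequality \cite{Harris}, $|R^\uparrow\cap S_1|\le\sigma|R^\uparrow|\le|R^\uparrow|/r$. Hence $|R^\uparrow\setminus S_1|\ge(r-1)|R|$. Hall's theorem now assigns to each $x\in S_1$ in the face $r-1$ elements above it and outside $S_1$, with no element used twice. These define $\phi_2,\dots,\phi_r$, and we let $\phi_1(x)=x$.

Finally, enlarge $S_1$ to a set $S$ of size exactly $|\Omega|/r$ by repeatedly adding a $\preceq$-maximal element of the complement.
\end{pf}

For $U\subseteq\Omega$, let $\overline U=\{x:x\preceq y\text{ for some }y\in U\}$.

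\begin{lemma}\label{lem:no}
Suppose every independent set of $G$ has density at most $\delta$. Then for every $U\subseteq\Omega$, all but at most $\eta|\Omega|$ elements $y\in U$ satisfy $\{x:x\le y\}\subseteq\overline U$.
\end{lemma}

\begin{pf}
A \emph{violation} is a pair $x\le y$ that differ in one coordinate, with $y\in\overline U$ and $x\notin\overline U$. Fix that coordinate and the values of all the others. The vertices $v$ that give a violation form an independent set, because $\overline U$ is downward closed under $\preceq$ and $(v,0)$ precedes $(v',1)$ whenever $vv'$ is an edge. So there are at most $d\delta|\Omega|/2$ violations.

Fixing all $d$ vertices partitions $\Omega$ into cubes of size $2^d$. The cubes that contain a violation cover at most $\eta|\Omega|$ elements. In every other cube, $\overline U$ is downward closed under $\le$.
\end{pf}

\subsection{The Code}
Put $e=\lceil3|\Omega|/\eta\rceil$ and $\E=\F_{p^e}$. Each node stores a vector in $\E^\Omega$, which we regard as $L=e|\Omega|$ symbols of $\F$. Put $k=p(rL)^2$ and $\rho=\lfloor3r\eta|\Omega|\rfloor$. The coding matrices are the following $\Omega\times\Omega$ matrices over $\E$.
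\begin{itemize}
\item For $i\ge2$, the matrix $\mb C_{j,i}$ is supported on the positions $(x,y)$ with $x\preceq y$.
\item $\mb C_{j,1}=\mb D_j+\mb P_j\mb Q$. Here $\mb D_j$ is supported on the positions $(x,y)$ with $x\le y$, the matrix $\mb P_j$ is $|\Omega|\times\rho$, and $\mb Q$ is $\rho\times|\Omega|$.
\end{itemize}
All free entries are independent and uniform in $\E$. The code can be sampled in polynomial time.

The determinant of each square block submatrix is a polynomial of degree at most $2r|\Omega|$ in the free entries. It is not the zero polynomial, since we can make its diagonal blocks $\mb I$ and its other blocks zero. There are at most $n^r$ such submatrices, while $|\E|\ge2^{3|\Omega|}$. By the Schwartz--Zippel lemma, the code is MDS with probability $1-o(1)$.

\subsection{A Large Independent Set Gives Optimal Repair}
Take $S$ from Lemma \ref{lem:yes}. Every surviving node reads and sends its coordinates in $S$, which amount to $L/r$ symbols of $\F$. Since $S$ is upward closed under $\preceq$, the interference in these coordinates of $\mb b_j$ involves only coordinates of $\mb a_2,\dots,\mb a_k$ that lie in $S$. It can therefore be cancelled.

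The new node is left with $\mb M\mb a_1$, where the square matrix $\mb M$ consists of the rows indexed by $S$ of $\mb C_{1,1},\dots,\mb C_{r,1}$. We claim that $\det\mb M$ is not the zero polynomial. Let $\mb D_j$ have ones at the positions $(x,\phi_j(x))$, $x\in S_0$, and zeros elsewhere. The contribution of the $\mb D_j$ to $\mb M$ then has rank $r|S_0|\ge|\Omega|-\rho$. The contribution of the $\mb P_j\mb Q$ can be any matrix of rank at most $\rho$, so it can be chosen to make $\mb M$ invertible. This proves the claim. By the Schwartz--Zippel lemma, case (i) of Theorem \ref{thm:hard} holds with probability $1-o(1)$.

\subsection{Small Independent Sets Allow Almost No Saving}
Now suppose that every independent set of $G$ has density at most $\delta$. Condition on $\mb C_1$, which we may assume to be injective. All dimensions below are over $\F$. Fix an admissible $\F$-subspace $W\subseteq(\E^\Omega)^r$. For $U\subseteq\Omega$, let $R_U$ be the image of $(\E^{\overline U})^r$ modulo $W$. Thus $R_U=\sum_{y\in U}R_{\{y\}}$.

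Consider the vectors that are annihilated by $\mb Q$ and supported on those $y\in U$ that satisfy the conclusion of Lemma \ref{lem:no}. The matrix $\mb C_1$ maps them into $(\E^{\overline U})^r$, and it is injective modulo $W$. Hence
\begin{equation}\label{eq:hall}
\dim R_U\ge e|U|-(3r+1)\eta L\qquad\text{for every }U\subseteq\Omega .
\end{equation}

This is a Hall-type condition. We deduce from it, by a randomized version of Rado's theorem \cite{Rado}, that for each $i\ge2$
\begin{equation}\label{eq:rado}
\rank_W\mb C_i\ge L-(3r+2)\eta L\qquad\text{with probability at least }1-2^{-|\Omega|}.
\end{equation}
Number the elements of $\Omega$ as $1,\dots,|\Omega|$. The columns $\mb c_t$ of $\mb C_i$ are independent, and $\mb c_t$ is uniform in $(\E^{\overline{\{t\}}})^r$. Let $J_t$ be the image of $\E\mb c_1+\dots+\E\mb c_t$ modulo $W$, and put
\[
\Psi_t=\min_{U\subseteq\{t+1,\dots,|\Omega|\}}\Big(\dim(J_t+R_U)+e\,(|\Omega|-t-|U|)\Big).
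\]
Then $\Psi_{|\Omega|}=\rank_W\mb C_i$, and (\ref{eq:hall}) gives $\Psi_0\ge L-(3r+1)\eta L$.

Fix $t\ge1$, a set $U\subseteq\{t+1,\dots,|\Omega|\}$, and the columns before $t$. Put $J=J_{t-1}+R_U$ and $\Delta=\dim(J+R_{\{t\}})-\dim J$. For each nonzero $\lambda\in\E$, the image of $\lambda\mb c_t$ lies in $J$ with probability $p^{-\Delta}$. So the kernel of the map $\lambda\mapsto\lambda\mb c_t \bmod J$ has expected size at most $2p^{e-\min(e,\Delta)}$. By Markov's inequality,
\begin{equation}\label{eq:step}
\dim(J_t+R_U)\ge\dim J+\min(e,\Delta)-\eta e
\end{equation}
except with probability $2p^{-\eta e}\le2^{1-3|\Omega|}$. There are fewer than $2^{|\Omega|}$ pairs $(t,U)$, so (\ref{eq:step}) holds for all of them with probability at least $1-2^{-|\Omega|}$. The two alternatives in the minimum correspond to the sets $U$ and $U\cup\{t\}$ in the definition of $\Psi_{t-1}$. Hence $\Psi_t\ge\Psi_{t-1}-\eta e$ for every $t$, and (\ref{eq:rado}) follows.

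The matrices $\mb C_2,\dots,\mb C_k$ are independent. For fixed $W$, the rank bound in (\ref{eq:rado}) therefore fails for more than $\eta k$ indices $i$ with probability at most $2^k2^{-|\Omega|\eta k}\le2^{-k}$. There are at most $p^{(rL)^2}$ subspaces $W$, and $k=p(rL)^2$. So with probability $1-o(1)$, every admissible $W$ satisfies
\[
\frac1L\sum_{i=2}^k\rank_W\mb C_i\ge(k-1-\eta k)\big(1-(3r+2)\eta\big)\ge(1-\epsilon/2)k-1 .
\]
Lemma \ref{lem:long} now gives $\gamma_1\ge(1-\epsilon)k$ once $G$ is large enough. This completes the proof of Theorem \ref{thm:hard}.

\subsection{Discussion}
\begin{itemize}
\item A linear strategy can be checked in polynomial time. So, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no polynomial-time algorithm finds a linear strategy of bandwidth below $(1-\epsilon)k$ for every code that admits an optimal one.
\item The amount of disk access is at least the bandwidth, and the strategy in case (i) reads only what it sends. Theorem \ref{thm:hard} therefore also holds for the disk-access cost of \cite{CJHL}.
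\item The codes of Section \ref{sec:undec} have a familiar form. They consist of several stripes of a Cauchy Reed--Solomon code, in which the parities of each stripe also carry linear functions of the data in later stripes. Thus Theorem \ref{thm:undec}(a)--(c) already holds within the piggybacking framework of \cite{RSR}.
\end{itemize}

\section{Conclusion}
When the coding matrices can be chosen, subspace interference alignment meets the cut-set bound at a finite and explicit size. When they are given, two interfering matrices are enough to express any system of matrix equations. Optimal repair is then undecidable, the symbol extension it needs has no computable bound, and asymptotic schemes can be unavoidable. Without symbol extension, a code that can be repaired optimally may be computationally indistinguishable from one that allows almost no saving.

Several questions are not addressed here. It would be interesting to extend Theorem \ref{thm:hard} from $\gamma_1$ to $\gamma_\infty$, and to a fixed number of nodes. Our reduction of nonlinear repair to alignment needs two interfering data nodes, so it does not cover $k=2$. Finally, our hard instances are array codes, and we have not determined the complexity of optimal repair for scalar Reed--Solomon codes.

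\appendices
\section{Entropy and Subspaces}\label{app:facts}
Entropies are taken to base $p$. For a subspace $K$ of a vector space over $\F$, let $\pi_K$ be the quotient map. Say that a random vector $X$ is \emph{$\tau$-close} to $K$ if
\[
H(\pi_KX)\le\tau\qquad\text{and}\qquad |H(X)-\dim K|\le\tau .
\]
We often use the fact that adding an independent vector does not decrease entropy. We also need the following three facts.

\emph{(F1)} If $X$ and $Y$ are independent and $H(X+Y)-\frac12H(X)-\frac12H(Y)\le\Delta$, then $X$ is $C_p\Delta$-close to some subspace, where $C_p$ depends only on $p$.

This is the entropic polynomial Freiman--Ruzsa theorem of Gowers, Green, Manners and Tao \cite[Theorem 1.3]{GGMT}. That theorem provides a subspace $K$ with
\[
H(X+U_K)-\tfrac12H(X)-\tfrac12\dim K=O(p^3\Delta),
\]
where $U_K$ is uniform on $K$ and independent of $X$. The stated form follows because $H(X+U_K)=H(\pi_KX)+\dim K\ge\max(H(X),\dim K)$.

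\emph{(F2)} If $X$ is $\tau$-close to $K$ and $Y$ is independent of $X$, then $H(\pi_KY)\le H(X+Y)-H(X)+\tau$.

Indeed, $H(X+Y)\ge H(\pi_K(X+Y))+H(X+Y\mid\pi_KX,Y)\ge H(\pi_KY)+H(X)-H(\pi_KX)$.

\emph{(F3)} If $X$ is $\tau$-close to $K$, then for every subspace $K'$,
\[
\big|H(\pi_{K'}X)-\big(\dim K-\dim(K\cap K')\big)\big|\le2\tau .
\]

This follows from the two inequalities
\begin{align*}
H(X)&\le H(\pi_KX)+H(\pi_{K'}X)+\dim(K\cap K'),\\
H(\pi_{K'}X)&\le H(\pi_KX)+\dim K-\dim(K\cap K').
\end{align*}

\section{Proof of Lemma \ref{lem:near}(b)}\label{app:near}
Write $\lesssim$ and $\approx$ for inequality and equality up to an additive $O(\epsilon N)$, with a constant depending only on $n$ and $p$. Let the data be uniform. Let $Z=(Z_2,\dots,Z_k)$ be the messages of the data nodes and $M=(M_1,\dots,M_r)$ those of the parity nodes. Let $\mb s_j=\sum_{i\ge2}\mb C_{j,i}\mb a_i$ be the interference in $\mb b_j$, and put $N'=N-N/r$.

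\emph{Step 1: The interference has small entropy.} Take any $r$ surviving nodes. The other $k-1$ survivors are jointly independent of $\mb a_1$. So the entropies of the $r$ chosen messages sum to at least $N$, which is the cut-set bound. By hypothesis, the average of this sum over all choices is at most $N+\epsilon N$. Hence every such sum is $\approx N$. Since $n-1>r$, we can compare two choices that differ in one node, and we find that every message has entropy $\approx N/r$. In particular $H(\mb a_i\mid Z)\approx N'$ for $i\ge2$.

Since $I(M;\mb a_1\mid Z)=N$, we have
\[
H(M\mid\mb a_1,Z)=H(M\mid Z)-N\lesssim0 .
\]
Consequently
\[
H(\mb s_j\mid Z)=H(\mb b_j\mid\mb a_1,Z)\le H(M_j\mid\mb a_1,Z)+H(\mb b_j\mid M_j)\lesssim N'.
\]

\emph{Step 2: Fixing the messages of the data nodes.} Let $H_z$ denote entropy conditioned on $Z=z$. Under this conditioning the $\mb a_i$ remain independent and $\mb a_1$ remains uniform. The quantities
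\[
H_z(M\mid\mb a_1),\qquad H_z(\mb s_j)-H_z(\mb a_i)\quad(i\ge2),\qquad\big|H_z(\mb a_2)-H(\mb a_3\mid Z)\big|
\]
are nonnegative. By Step 1, the first two kinds have expectation $O(\epsilon N)$. So does the third. Indeed, $H_z(\mb a_2)$ and $H_z(\mb a_3)$ depend on the independent components $z_2$ and $z_3$. By Jensen's inequality, the expectation of the third quantity is at most that of $|H_z(\mb a_2)-H_z(\mb a_3)|$, which is bounded by a sum of two quantities of the second kind.

Fix a value $z$ for which all these quantities are $O(\epsilon N)$. Then $H_z(\mb a_i)\approx H_z(\mb s_j)\approx N'$ for all $i\ge2$ and all $j$.

\emph{Step 3: Alignment.} Because the code is normalized, for all $j$ and all $i\ge3$ we have
\begin{equation}\label{eq:small}
H_z(\mb a_2+\mb C_{j,i}\mb a_i)\le H_z(\mb s_j)\approx N' .
\end{equation}
By (F1), $\mb a_2$ is $O(\epsilon N)$-close to a subspace $K$, and so $\dim K\approx N'$. Write $\pi=\pi_K$. By (F2) and (\ref{eq:small}),
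\begin{equation}\label{eq:absorbed}
H_z(\pi\mb C_{j,i}\mb a_i)\lesssim0\qquad\text{for all $j$ and all }i\ge2 .
\end{equation}
The case $j=1$ shows that each $\mb a_i$ with $i\ge2$ is $O(\epsilon N)$-close to $K$. Applying (F3) with $K'=\mb C_{j,i}^{-1}K$ now gives $\dim(K\cap\mb C_{j,i}^{-1}K)\approx N'$.

Let $S$ be the space of row vectors that annihilate $K$. Then
\[
\dim(S+S\mb C_{j,i})=N-\dim(K\cap\mb C_{j,i}^{-1}K)\approx N/r,
\]
which is (\ref{eq:align}).

\emph{Step 4: Reconstruction.} By (\ref{eq:absorbed}), $H_z(\pi\mb b_j\mid\mb a_1)=H_z(\pi\mb s_j)\lesssim0$. The vector $\mb b_j$ is uniform given $Z=z$, and it determines both $M_j$ and $\pi\mb b_j$. Hence
\[
H_z(M_j,\pi\mb b_j)\le I_z(\mb b_j;\mb a_1)+H_z(M_j,\pi\mb b_j\mid\mb a_1)\lesssim N-H_z(\mb s_j)\approx N-\dim K=H_z(\pi\mb b_j).
\]
Thus $H_z(M_j\mid\pi\mb b_j)\lesssim0$. Given $Z=z$, the messages $M$ determine $\mb a_1$. Therefore
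\[
N\le H_z(M)\lesssim H_z(\pi\mb b_1,\dots,\pi\mb b_r)\lesssim H_z(\pi\mb C_{1,1}\mb a_1,\dots,\pi\mb C_{r,1}\mb a_1)=\dim\sum_jS\mb C_{j,1}.
\]
This is (\ref{eq:resolve}), and the proof is complete.

\section{Proof of Lemma \ref{lem:long}}\label{app:long}
Take a strategy of bandwidth $\gamma_m$. For $i=2,\dots,k$, let $Y_i$ be uniform on a largest set of values of $\mb a_i$ that produce the same message. Take the $Y_i$ to be independent. Then $H(Y_i)\ge N-\log_p|\mathcal M_i|$. For $J\subseteq\{2,\dots,k\}$, put $\Sigma_J=\sum_{i\in J}\mb C_iY_i$.

Suppose two possible values of $\Sigma_J$ differ by $\mb C_1\mb a$. Then there are two files whose first nodes differ by $\mb a$ and which have the same parities and the same messages. So $\mb a=\mb 0$. It follows that
\begin{equation}\label{eq:decode}
H(\pi_{\im\mb C_1}\Sigma_J)=H(\Sigma_J).
\end{equation}

Let $h(b)$ be the average of $H(\Sigma_J)$ over the sets $J$ of size $b$. This function is nondecreasing and lies between $0$ and $rN$. Put $\Delta=rN/\lfloor\log_2(k-1)\rfloor$. Some power of two $b$ with $2b\le k-1$ satisfies $h(2b)-h(b)\le\Delta$, and then also $h(b+1)-h(b)\le\Delta$. For random disjoint sets $J,J'$ of size $b$, the two nonnegative quantities
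\[
H(\Sigma_J+\Sigma_{J'})-\tfrac12H(\Sigma_J)-\tfrac12H(\Sigma_{J'}),\qquad
\frac1{k-1-b}\sum_{i\notin J}\big(H(\Sigma_{J\cup\{i\}})-H(\Sigma_J)\big)
\]
each have expectation at most $\Delta$. Fix $J,J'$ for which both are at most $2\Delta$.

By (F1), $\Sigma_J$ is $O(\Delta)$-close to a subspace $W$, with a constant depending only on $p$. For $i\in J$ we have $H(\pi_W\mb C_iY_i)\le H(\pi_W\Sigma_J)$, and for $i\notin J$ we apply (F2). Summing gives
\[
\sum_{i=2}^kH(\pi_W\mb C_iY_i)=O(k\Delta).
\]
Since $H(Y_i)\le H(\pi_W\mb C_iY_i)+N-\rank_W\mb C_i$, we obtain
\[
\sum_{i=2}^k\rank_W\mb C_i\le\sum_{i=2}^k\log_p|\mathcal M_i|+O(k\Delta)\le\gamma_mN+O(k\Delta).
\]
By (\ref{eq:decode}) and (F3), $\dim(W\cap\im\mb C_1)=O(\Delta)$. Replace $W$ by a complement of this intersection in $W$. The new subspace is admissible, and each rank grows by at most $O(\Delta)$. Dividing by $N$ proves the lemma.

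\end{document}
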